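\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BY}{\mathcal{B}(Y)}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Nb}{\mathscr{N}^{b}}
\newcommand{\Eb}{\mathscr{E}^{b}}
\newcommand{\Pb}{\mathscr{P}^{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theo*}{Theorem}

\title{Simple maps and folds from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calanchi and Tomei gave conditions under which a map $F=I-PT$, with $T$ a compact positive operator and $P$ nonlinear, is a homeomorphism, a simple map or a global fold. We give a short proof of all four parts of their theorem. A single linear estimate provides both the fibers of $F$ and a maximum principle along them. The main tools are the classical Krein-Rutman theorem and the contraction principle: degree theory, invariance of domain and covering arguments are not needed. The space does not have to be reflexive or separable, nor the cone normal.
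\end{abstract}

\noindent{\bf MSC-class:} 47H07, 47H30, 47B65, 58K05.

\section{Introduction and main results}

The model for the results in this text is the Ambrosetti-Prodi theorem (\cite{AP}), which we quote in the form given by Berger and Podolak (\cite{BP}). Let $\lambda_1<\lambda_2$ be the first Dirichlet eigenvalues of $-\Delta$ on a smooth bounded domain $\Omega$, and let $\phi_1>0$ be a first eigenfunction.

\begin{theo}[Ambrosetti-Prodi]
Let $f\in C^2(\RR)$ satisfy $f''>0$ and $0<f'(-\infty)<\lambda_1<f'(+\infty)<\lambda_2$. For each $g\in L^2(\Omega)$ there is $h_0\in\RR$ such that $-\Delta u-f(u)=g+h\phi_1$ has exactly two, one or no solutions in $H^2\cap H^1_0$, for $h<h_0$, $h=h_0$ or $h>h_0$ respectively.
\end{theo}

The geometry behind this count is the following. Split a real Banach space as $Y=W\oplus\RR\phi$. A continuous map $F:Y\to Y$ is {\it simple} if the preimage of each line $z+\RR\phi$, $z\in W$, is a curve $t\in\RR\mapsto u(z,t)\in W+t\phi$, called a {\it fiber}, along which the {\it height} $h(z,\cdot)$, defined by
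\[ F(u(z,t))=z+h(z,t)\,\phi , \]
is strictly monotone or strictly unimodal. A simple map {\it folds downwards} if every height tends to $-\infty$ as $t\to\pm\infty$.

Sirakov, Tomei and Zaccur (\cite{STZ}) obtained folds for elliptic operators which are not self-adjoint. Calanchi, Tomei and Zaccur (\cite{CTZ}) treated abstract operators preserving a cone with interior. Calanchi and Tomei (\cite{CT}) then proved a general theorem, which allows cones with empty interior. Our purpose is to give it a simpler proof.

\medskip
Let $Y$ be a real Banach space, ordered by a total cone $K$. We write $y>0$ for a quasi-interior point of $K$; this and related terms are defined in Section \ref{cones}. Fix a compact, ergodic operator $T\in\BY$ with spectral radius $r(T)=1$, an eigenvector $\phi=T\phi>0$ and a number $R>0$. For $b>0$, set
\begin{align*}
\Aa&=\{A\in\BY:\ \|A\|\le R,\ \ 0\le AT\le T\},\\
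\Nb&=\{H\in\BY:\ \dist(H,\Aa)\le b,\ \ HT\ge0\},\\
\Eb&=\{H\in\Nb:\ HT\ \hbox{is ergodic}\}.
\end{align*}
The set $\Nb$ is bounded, closed and convex, and it contains $0$. The hypotheses on a map $P:Y\to Y$ are labeled as in \cite{CT}. Here $F(y)=y-P(Ty)$.

\begin{description}
\item[(r-H)] For all $x,x'\in Y$ there is a {\it linearization} $G(x,x')\in\Eb$, that is, an operator with $P(x)-P(x')=G(x,x')(x-x')$. In particular, $P$ is Lipschitz.
\item[(r-Conv)] $G(x_1,x_1')-G(x_2,x_2')$ is strictly positive whenever $x_1>x_1'$, $x_2>x_2'$, $x_1\ge x_2$, $x_1'\ge x_2'$ and at least one of $x_1>x_2$, $x_1'>x_2'$ holds.
\item[(r-Hs)] $P$ is $C^1$ and $DP(x)\in\Eb$ for all $x$.
\item[(r-Convs)] $DP(x)-DP(x')$ is strictly positive whenever $x>x'$.
\item[(r-Crit)] $DF(y_c)$ is not invertible for some $y_c\in Y$.
\end{description}

\begin{theo}\label{main}
There is $b_0>0$, depending only on $Y$, $K$, $T$ and $R$, such that for $0<b\le b_0$ the map $F=I-PT:Y\to Y$ has the following properties.
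\begin{enumerate}
\item[(1)] If (r-H) holds and $r(G(Ty,Ty')T)\ne1$ for all $y,y'\in Y$, then $F$ is a homeomorphism onto an open subset of $Y$.
\item[(2)] If (r-H) and (r-Conv) hold, then $F$ is simple.
\item[(3)] If (r-H) and (r-Conv) hold and $F$ is proper, then $F$ is a homeomorphism of $Y$ or folds downwards.
\item[(4)] If (r-Hs), (r-Convs) and (r-Crit) hold, then $F$ folds downwards.
\end{enumerate}
\end{theo}

This contains Theorem 3 of \cite{CT}. There, $Y$ is also separable and reflexive, $K$ is normal and generating, and item (3) leaves the direction of the fold open. Moreover, linearizations and Jacobians are taken in
\[ \Pb=\{A+B:\ \|A\|\le R,\ \ \|B\|\le b,\ \ S\le AT\le T,\ \ B\ge0\} \]
for a fixed compact, ergodic $S$ with $r(S)>0$. Since then $A\in\Aa$ and $(A+B)T\ge S$, we have $\Pb\subset\Eb$.

\medskip
In \cite{CT}, several compactness arguments in the weak operator topology describe the spectrum of the linearizations. Fibers come from the Banach-Mazur theorem and Schauder's invariance of domain, and item (3) from a proposition in \cite{STZ}. Item (4) takes a study of the critical set, a proof of properness, a formula for the derivative of the height and a computation of the Leray-Schauder degree.

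We prove one estimate, Proposition \ref{estimate}, which tolerates an extra positive term $k$ in the equation. For $k=0$ it gives coercivity on all of $\Nb$. As $\Nb$ is convex and contains $0$, fibers are then obtained by contractions. Taking for $k$ a Krein-Rutman eigenvector, the same estimate gives a maximum principle: if the height does not drop between two points of a fiber, the points are ordered, and if it drops, they are ordered up to an error bounded by a multiple of the drop. The first fact determines the shape of the heights, and the second their limits. This is where the argument departs from \cite{CT}.

Other ingredients are inherited. Fibers are due to Berger and Podolak (\cite{BP}), and their construction from a coercive bound follows \cite{STZ}. The proof of Proposition \ref{estimate} by contradiction, letting $b\to0$, is modeled on Proposition 2 of \cite{CT}. Comparing the linearizations at three ordered points and rescaling unbounded sequences are familiar steps in the subject (\cite{AP}, \cite{CTZ}, \cite{CT}). The method of continuity is classical (\cite{GT}, Theorem 5.2, for linear maps). Our bound on the distance to the cone serves as a weak substitute for the anti-maximum principle of Cl\'ement and Peletier (\cite{CP}).

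\section{Proof of Theorem \ref{main}}

\subsection{Cones and positive eigenvectors}\label{cones}

A {\it cone} is a closed convex set $K\subset Y$ with $tK\subset K$ for $t\ge0$ and $K\cap(-K)=\{0\}$. It is {\it total} if $K-K$ is dense. Let $K^*$ be the set of bounded functionals which are nonnegative on $K$. We write $y\ge y'$ if $y-y'\in K$. We write $y>y'$ if, in addition, $\ell(y-y')>0$ for all $\ell\in K^*\setminus\{0\}$; then $y-y'$ is called {\it quasi-interior}.

An operator $M$ in $\BY$, the space of bounded operators on $Y$, is {\it positive} ($M\ge0$) if $MK\subset K$. It is {\it strictly positive} if it takes $K\setminus\{0\}$ to itself, and {\it ergodic} if $Mk>0$ for all $k\in K\setminus\{0\}$.

\begin{theo*}[Krein-Rutman, Theorem 6.1 in \cite{KR}]
Let $K$ be a total cone in a real Banach space and let $M$ be a compact positive operator with $r=r(M)>0$. There are $e\in K\setminus\{0\}$ and $e^*\in K^*\setminus\{0\}$ with $Me=re$ and $M^*e^*=re^*$.
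\end{theo*}

If $M$ is ergodic, then $e^*(k)=e^*(Mk)/r>0$ for all $k\in K\setminus\{0\}$. Let $\phi^*$ be such a functional for $T$, normalized by $\phi^*(\phi)=1$. Set $W=\Ker\phi^*$, and let $\Pi y=y-\phi^*(y)\phi$ be the projection onto $W$. Then
\begin{equation}\label{KW}
K\cap W=\{0\},\qquad TW\subset W,\qquad (I-T)Y\subset W .
\end{equation}

We need two standard facts. The first is due to Sawashima (\cite{Sa}); a short proof is included in the Appendix.

\begin{lemma}\label{fixed}
If $w\in W$ and $Tw=w$, then $w=0$.
\end{lemma}

\begin{lemma}\label{compare}
Let $M_1,M_2$ be compact and ergodic, with $M_2-M_1$ strictly positive. If $r(M_2)\le1$, then $r(M_1)<1$.
\end{lemma}

\begin{proof}
Otherwise some $e\in K\setminus\{0\}$ satisfies $M_1e\ge e$, so that $k=M_2e-e\in K\setminus\{0\}$. If $r(M_2)<1$, then $-e=\sum_{j\ge0}M_2^jk\in K$, which is impossible. If $r(M_2)=1$, the Krein-Rutman functional of $M_2$ vanishes at $k$, against ergodicity.
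\end{proof}

\subsection{One estimate in $\Nb$}

\begin{prop}\label{estimate}
There are $b_0,C>0$ with the following property. Let $b\le b_0$, $H\in\Nb$ and $M=HT$. If $w\in W$ and $g\in Y$ satisfy
\begin{equation}\label{eq}
w-Mw=g+c\,\phi+k,\qquad\hbox{where}\quad c\ge0,\quad k\in K,\quad |k|\le|Mk|,
\end{equation}
then $|w|\le C|g|$.
\end{prop}

\begin{proof}
If not, there are $H_n\in\mathscr N^{1/n}$, $M_n=H_nT$ and solutions $w_n,g_n,c_n,k_n$ of \eqref{eq} with $|w_n|=1$ and $g_n\to0$. Choose $A_n\in\Aa$ with $\|H_n-A_n\|\to0$.

Since $T$ is compact, $Z=\overline{TY}$ is separable, and the operators $TH_n$ take the unit ball into a common compact subset of $Z$. By a diagonal argument, we may assume that
\[ TH_nx\to Nx\quad\hbox{for all }x\in Z,\qquad Tw_n\to v\in Z\cap W , \]
for a compact operator $N:Z\to Z$. The set $K_Z=\overline{TK}\subset K$ is a total cone in $Z$. Both $N$ and $T-N$ preserve it, because for $y\in K$
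\[ NTy=\lim T(A_nTy),\qquad (T-N)Ty=\lim T(Ty-A_nTy). \]
Applying $T$ to \eqref{eq} and passing to the limit, we obtain $v-Nv\in K_Z$.

We claim that $v=0$. If $r(N)<1$, then $v=\sum_{j\ge0}N^j(v-Nv)\in K\cap W=\{0\}$. If $r(N)\ge1$, the Krein-Rutman theorem gives $e\in K_Z\setminus\{0\}$ with $e\le Ne\le Te$. By \eqref{KW}, $Te-e=0$, and so $e=Ne=Te>0$. The functional $\phi^*\circ(T-N)T\in K^*$ vanishes at $e>0$, hence it is zero. Thus $(T-N)T$ takes $K$ into $K\cap W=\{0\}$, and $N=T$ on $Z$. Now $v-Tv\in K\cap W=\{0\}$, and $v=0$ by Lemma \ref{fixed}.

Therefore $M_nw_n=H_nTw_n\to0$ and, by \eqref{eq}, $w_n-c_n\phi-k_n\to0$. Apply $\phi^*$: the nonnegative numbers $c_n$ and $\phi^*(k_n)$ have a sum which tends to zero. Hence $c_n\to0$ and $w_n-k_n\to0$. Finally,
\[ |k_n|\le|M_nk_n|\le|M_nw_n|+\|M_n\|\,|w_n-k_n|\to0 . \]
Thus $w_n\to0$, a contradiction.
\end{proof}

From now on $b\le b_0$, and the constant $C$ may change from line to line. For $c\in\RR$, set $c^\pm=\max\{\pm c,0\}$.

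\begin{prop}\label{linear}
Let $H\in\Nb$, $M=HT$ and $d\in Y$. For a constant $C$ independent of $H$ and $d$, the following statements hold.
\begin{enumerate}
\item[(i)] (Coercivity) $|d|\le C\,|d-\Pi Md|$.
\item[(ii)] (Maximum principle) If $d-Md=c\,\phi$ and $\phi^*(d)>0$, then
\[ \sgn c=\sgn(1-r(M))\qquad\hbox{and}\qquad \dist(d,K)\le C\,c^- . \]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Set $g=d-\Pi Md$, $t=\phi^*(d)=\phi^*(g)$ and $w=d-t\phi\in W$. Then $w-Mw=(g+tM\phi)+c\phi$ for some $c\in\RR$. Changing the sign of $d$ if necessary, $c\ge0$. Proposition \ref{estimate} with $k=0$ gives $|w|\le C|g+tM\phi|$. As $|t|\le C|g|$, the bound follows.

(ii) Let $r=r(M)$. If $r<1$, then $d=c\sum_{j\ge0}M^j\phi$. As $\phi^*(d)>0$, we have $c>0$ and $d\in K$.

If $r\ge1$, choose $e\in K$ with $Me=re$ and $\phi^*(e)=\phi^*(d)$. Then $w=d-e\in W$ and
\[ w-Mw=-c^-\phi+c^+\phi+(r-1)e . \]
The vector $k=(r-1)e\in K$ satisfies $|Mk|=r|k|\ge|k|$. By Proposition \ref{estimate}, $|d-e|\le Cc^-$, which is the required bound. In particular, $c\ge0$ forces $w=0$ and then $r=1$. Thus $r>1$ implies $c<0$. If $r=1$, apply a Krein-Rutman functional $e^*$ of $M$ to $d-Md=c\phi$: as $e^*(\phi)>0$, we get $c=0$.
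\end{proof}

\subsection{Hypothesis (r-H): fibers and heights}

\begin{prop}\label{coordinates}
Under (r-H), the map $\Psi(y)=\Pi F(y)+\phi^*(y)\phi$ is a bilipschitz homeomorphism of $Y$.
\end{prop}

\begin{proof}
The map $Q(y)=\Pi P(Ty)$ is Lipschitz, say with constant $L$. For $\lambda\in[0,1]$ set $\Psi_\lambda=I-\lambda Q$, so that $\Psi_0=I$ and $\Psi_1=\Psi$. Since $\lambda G(Ty,Ty')\in\Nb$, Proposition \ref{linear}(i) gives
\[ |y-y'|\le C\,|\Psi_\lambda(y)-\Psi_\lambda(y')| . \]
Only surjectivity is left. Suppose that $\Psi_\lambda$ is onto, and take $\mu\in[0,1]$ with $CL|\mu-\lambda|<1$. For each $x\in Y$, the map $y\mapsto\Psi_\lambda^{-1}(x+(\mu-\lambda)Q(y))$ is a contraction, whose fixed point solves $\Psi_\mu(y)=x$. Finitely many such steps lead from $\Psi_0$ to $\Psi_1$.
\end{proof}

For $(z,t)\in W\times\RR$, define $u(z,t)=\Psi^{-1}(z+t\phi)$ and $h(z,t)=\phi^*(F(u(z,t)))$. Both maps are Lipschitz in $(z,t)$. The curve $u(z,\cdot)$ is the full preimage of $z+\RR\phi$ under $F$, and
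\[ \phi^*(u(z,t))=t,\qquad F(u(z,t))=z+h(z,t)\phi . \]

When $z$ is fixed, we drop it from the notation. For $s<t$, set $M_{s,t}=G(Tu(t),Tu(s))T$. The chord $d=u(t)-u(s)$ satisfies $d-M_{s,t}\,d=(h(t)-h(s))\phi$ and $\phi^*(d)=t-s>0$. By Proposition \ref{linear}(ii),
\begin{align}
\sgn\big(h(t)-h(s)\big)&=\sgn\big(1-r(M_{s,t})\big),\label{sign}\\
\dist\big(u(t)-u(s),K\big)&\le C\,\big(h(s)-h(t)\big)^+ .\label{order}
\end{align}

\medskip
\noindent{\bf Proof of Theorem \ref{main} (1):}
By \eqref{sign}, each height $h(z,\cdot)$ is injective, hence strictly monotone. The continuous map $F\circ\Psi^{-1}:(z,t)\mapsto(z,h(z,t))$ is then injective. It is also open: for an open set $U\subset W$, it takes $U\times(s,t)$ onto the open set
\[ \{(z,\eta)\in U\times\RR:\ (\eta-h(z,s))(\eta-h(z,t))<0\}. \]
Hence $F$ is a homeomorphism onto its open image. \qed

\subsection{Hypothesis (r-Conv): the shape of heights}

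\begin{prop}\label{shape}
Under (r-H) and (r-Conv), each height is either strictly monotone, or strictly increasing up to a maximum and strictly decreasing after it.
\end{prop}

\begin{proof}
We first show that there are no $t_1<t_2<t_3$ with
\begin{equation}\label{forbidden}
h(t_1)=h(t_2)\le h(t_3).
\end{equation}
Indeed, by \eqref{order} the three distinct points would satisfy $u(t_1)\le u(t_2)\le u(t_3)$, and so $Tu(t_1)<Tu(t_2)<Tu(t_3)$. By (r-Conv), $M_{t_2,t_3}-M_{t_1,t_2}$ is strictly positive. By \eqref{sign}, $r(M_{t_2,t_3})\le1=r(M_{t_1,t_2})$. This contradicts Lemma \ref{compare}.

In particular, $h$ is constant on no interval. If it had a local minimum at $m$, there would be $p<m<q$ with $h(p),h(q)>h(m)$. A level slightly above $h(m)$ would be attained at some $t_1\in(p,m)$ and $t_2\in(m,q)$, giving \eqref{forbidden} with $t_3=q$. So there are no local minima, and
\begin{equation}\label{quasi}
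h(t)>\min\{h(p),h(q)\}\qquad\hbox{whenever } p<t<q .
\end{equation}
If $h$ is injective, it is strictly monotone. If instead $h(p)=h(q)$ for some $p<q$, then $h<h(p)$ outside $[p,q]$ by \eqref{quasi}, so $h$ has a global maximum. By \eqref{quasi} again, $h$ increases strictly before the maximum and decreases strictly after it.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} (2):}
Proposition \ref{coordinates} provides the fibers and Proposition \ref{shape} the shape of the heights. \qed

\medskip
\noindent{\bf Remark.} The inequality in \eqref{forbidden} matters. Excluding three preimages is not enough, as the function $t/(1+t^2)$ shows.

\subsection{Proper maps: Theorem \ref{main} (3)}

Since $|h(z,t)-h(z',t)|\le C|z-z'|$, an infinite limit of one height, as $t\to+\infty$ or as $t\to-\infty$, is shared by all heights.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (3):}
If $F$ is proper, so is each height $h(z,\cdot):\RR\to\RR$. Its limits at both ends are then infinite, and independent of $z$. If the two limits differ, Proposition \ref{shape} shows that every height is a strictly monotone bijection of $\RR$. Then $F$ is onto, and it is a homeomorphism as in the proof of (1). If the limits agree, no height is monotone. Each one then has a global maximum, and both limits are $-\infty$. \qed

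\subsection{Hypotheses (r-Hs), (r-Convs) and (r-Crit): the ends of a fiber}

Assume the three hypotheses. Write $J=DP$ and take the linearizations
\[ G(x,x')=\int_0^1J\big(sx+(1-s)x'\big)\,ds . \]
They depend continuously on $(x,x')$ and belong to the closed convex set $\Nb$. For $k\in K\setminus\{0\}$ and $\ell\in K^*\setminus\{0\}$, the number $\ell(G(x,x')Tk)$ is the integral of a positive function. Thus (r-H) holds. For points as in (r-Conv) and $0<s<1$, we have $sx_1+(1-s)x_1'>sx_2+(1-s)x_2'$. By (r-Convs), $(G(x_1,x_1')-G(x_2,x_2'))k$ is an integral of vectors in $K\setminus\{0\}$. It lies in $K$, and $\phi^*$ is positive on it. Thus (r-Conv) holds too.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (4):}
By (2), $F$ is simple. Since infinite limits are shared by all heights, it suffices to find one fiber on which $h(t)\to-\infty$ as $t\to\pm\infty$.

Let $x_c=Ty_c$ and $M=J(x_c)T$. By (r-Crit) and the Fredholm alternative, $Md=d$ for some $d\ne0$. By Proposition \ref{linear}(i), $d\notin W$, so we may take $\phi^*(d)>0$. Then $r(M)=1$ by Proposition \ref{linear}(ii). Let $\psi^*=M^*\psi^*$ be a Krein-Rutman functional of $M$. It is positive on $K\setminus\{0\}$.

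Consider the fiber through $u(t_0)=y_c-\phi$. As $t\downarrow t_0$, the operators $M_{t_0,t}$ converge in norm to $J(x_c-\phi)T$, whose spectral radius is less than $1$ by (r-Convs) and Lemma \ref{compare}. The condition $r<1$ is open, so \eqref{sign} gives $h(t)>h(t_0)$ for some $t>t_0$. By \eqref{quasi},
\begin{equation}\label{left}
h(s)<h(t_0)\qquad\hbox{for all } s<t_0 .
\end{equation}

Suppose that $h(t_n)$ is bounded below along a sequence with $\epsilon t_n\to+\infty$, where $\epsilon\in\{1,-1\}$. By \eqref{order}, the distance from $\epsilon(u(t_n)-u(t_0))$ to $K$ is bounded: use the lower bound if $\epsilon=1$, and \eqref{left} if $\epsilon=-1$. Hence
\[ u(t_n)=\epsilon k_n+O(1),\qquad k_n\in K . \]
Set $x=x_c+\epsilon\phi$. By (r-Convs), $E=\epsilon\,(J(x)-J(x_c))$ is strictly positive, and
\begin{align*}
P(x+\epsilon Tk_n)-P(x)&=\int_0^1\epsilon\,J(x+\epsilon sTk_n)\,Tk_n\,ds\\
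&\ge\epsilon\,J(x)\,Tk_n=\epsilon Mk_n+ETk_n .
\end{align*}
As $P$ is Lipschitz, $z+h(t_n)\phi=F(u(t_n))=\epsilon k_n-P(x+\epsilon Tk_n)+O(1)$. Apply $\psi^*$, which vanishes on $k_n-Mk_n$, to obtain
\[ h(t_n)\,\psi^*(\phi)\le-\psi^*(ETk_n)+O(1). \]
The fiber is Lipschitz, so $k_n/|t_n|$ is bounded. Along a subsequence, $Tk_n/|t_n|\to v\in K$, and $\phi^*(v)=\lim\epsilon t_n/|t_n|=1$. Thus $\psi^*(ETk_n)/|t_n|\to\psi^*(Ev)>0$. Along this subsequence $h(t_n)\to-\infty$, a contradiction. \qed

\section{Appendix: Fixed vectors of $T$, after Sawashima}

\noindent{\bf Proof of Lemma \ref{fixed}:}
Suppose that $w=Tw\in W$ is not zero. Then $w\notin K$, so there is a largest $s\ge0$ for which $e=\phi+sw\in K$. As $\phi^*(e)=1$, we have $e=Te>0$.

Fix $n\ge1$. By the Hahn-Banach theorem, some $\ell\in K^*$ is negative at $e+w/n\notin K$. For $\mu>1$, the functional $\ell_\mu=(\mu I-T^*)^{-1}\ell$ lies in $K^*$ and agrees with $\ell/(\mu-1)$ on the fixed vectors of $T$. So it is negative at $e+w/n$ and, since $\ell(\phi)>0$, we have $|\ell_\mu|\to\infty$ as $\mu\downarrow1$. For $\mu$ close to $1$, the unit functional $m_n=\ell_\mu/|\ell_\mu|\in K^*$ therefore satisfies
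\[ m_n(e+w/n)<0,\qquad |m_n-T^*m_n|\le(\mu-1)+\frac{|\ell|}{|\ell_\mu|}<\frac1n . \]
As $T^*$ is compact, a subsequence of $(m_n)$ converges in norm to a unit functional $m\in K^*$ with $m(e)\le0$. This contradicts $e>0$. \qed

\end{document}
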